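\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,proof,geometry}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemm}[Prop]{Lemma}
\newtheorem{Th}[Prop]{Theorem}
\newtheorem{Folk}[Prop]{Folklore}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\Bs}{\mathbin{\backslash}}
\newcommand{\Sl}{\mathbin{/}}
\newcommand{\aconj}{\mathbin{\&}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\Z}{\mathbf{0}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dcut}{\mathcal{D}}
\newcommand{\Dnocut}{\hat{\mathcal{D}}}
\newcommand{\ACT}{\mathrm{ACT}_\omega}
\newcommand{\eACT}{{!}\mathrm{ACT}_\omega}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cl}[1]{\langle #1\rangle}
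\newcommand{\Lr}[1]{({#1}{\vdash})}
\newcommand{\Rr}[1]{({\vdash}{#1})}

\begin{document}

\title{Infinitary Action Logic with Exponentiation\\ via Language Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuznetsov and Speranski proved that infinitary action logic with a
subexponential admitting non-local contraction is $\Pi^1_1$-complete, and that
its derivability operator has closure ordinal $\CK$. We give a short direct
proof. A $\Pi^1_1$-set is described by a type-0 grammar with one infinitary
rule, and the grammar is written as a single formula. Three small derivations
and one language model show that this translation is exact. Neither cut
elimination nor Kozen's theorem on $*$-continuous Kleene algebras is used. The
same kind of model also yields short proofs of the other results of Kuznetsov
and Speranski: cut elimination and, in the absence of contraction,
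$\Pi^0_1$-completeness with closure ordinal at most $\omega^\omega$.
\end{abstract}

\section{Linguistic introduction}

In Lambek's approach to syntax~\cite{Lambek}, a formula is a name for a set of
strings. Product is concatenation, and the two divisions are read as
\[
Y\Bs Z=\{w\mid Yw\subseteq Z\},\qquad Z\Sl Y=\{w\mid wY\subseteq Z\}.
\]
For instance, ``snores'' lies in $NP\Bs S$, since putting a noun phrase in
front of it produces a sentence. Adding intersection, union and iteration, with
an $\omega$-rule for the last, leads to \emph{infinitary action logic} $\ACT$,
which is $\Pi^0_1$-complete~\cite{Busz07,Palka}. It has no rule that lets one
phrase fill two positions, as happens in ``the parcel that Ann returned without
opening.'' For such purposes one adds \emph{subexponentials}~\cite{KKNS}:
modalities under which formulae may be copied, moved or discarded.

Kuznetsov and Speranski~\cite{KS} combined the two extensions into a system
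$\eACT$. By their main theorem, as soon as one subexponential admits non-local
contraction, derivability is $\Pi^1_1$-complete and the derivability operator
has closure ordinal $\CK$. Their lower bound rests on four results: cut
elimination, a deduction theorem that depends on it, strong completeness for
$*$-continuous Kleene algebras, and Kozen's theorem~\cite{Kozen} that the Horn
theory of these algebras is $\Pi^1_1$-complete. The closure ordinal is then
found by effective recursion along Kleene's $\mathcal{O}$. The later
work~\cite{KPS} also inherits the $\Pi^1_1$ bound from Kozen, and the lower
bounds for neighbouring systems in~\cite{KPS,DasPsh} go through an analysis of
cut-free derivations.

We show that reading formulae as languages is enough. The starting point is the
inclusion
\[
Z\Sl(a^*b)\ \subseteq\ Z .
\]
It says that $w$ is in $Z$ whenever all of $wb$, $wab$, $waab$, \dots\ are. If
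words code the nodes of a tree, this is the inductive clause in the definition
of well-foundedness. The leaves of the tree can be listed by an ordinary
grammar, whose productions are inclusions too. We put all these inclusions
under the modality and consider the least language that satisfies them. Each of
its words has a cut-free derivation, and the language itself provides a
countermodel for all other words.

The ingredients have a history. Reducing from well-foundedness, with a starred
hypothesis supplying the infinite branching, is Kozen's idea~\cite{Kozen};
see~\cite{HK,Kuz24} for relational and commutative versions. Rewriting systems
were encoded in the Lambek calculus and in non-commutative linear logic
in~\cite{Busz82,LMSS,KKNS}. Checking an encoding in a model instead of
analysing derivations is Lafont's method~\cite{Lafont}. Our models are phase
models in the style of~\cite{Okada}, and languages closed under rewriting occur
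in~\cite{Busz86,DKPP}. Intersection with the empty word plays the role of an
exponential in~\cite{KKS}.\footnote{We understand that the authors
of~\cite{KKS} have also applied this device to the equational theories of
language and relational action lattices. We have not seen that argument.}
The contribution of this article is the encoding of Section~\ref{sec-hard},
which puts these ideas together so that none of the four results above is
needed. The other sections adapt known techniques, credited where they are used.

\section{The calculus}

We recall the system of~\cite{KS}, writing the implications as Lambek's slashes.
Fix a finite preordered set $(\Ic,\preccurlyeq)$ of labels and upward closed
subsets $\Wc,\Cc,\Ec\subseteq\Ic$.\footnote{The further requirement
$\Wc\cap\Cc\subseteq\Ec$ of~\cite{KS} plays no part below.}
Formulae are formed from variables and the constants $\U,\Z$ by the binary
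connectives $\Bs,\Sl,\otimes,\oplus,\aconj$ and the unary connectives ${}^*$
and ${!}^s$, $s\in\Ic$. Capital Greek letters stand for finite, possibly empty,
sequences of formulae, and $A^n$ is the sequence of $n$ copies of $A$. The rules
of $\eACT$ are the following.
\[
\infer[(\mathrm{id})]{A\vdash A}{}\qquad
\infer[(\mathrm{cut})]{\Gamma,\Pi,\Delta\vdash C}
  {\Pi\vdash A & \Gamma,A,\Delta\vdash C}
\]
\[
\infer[\Lr{\Bs}]{\Gamma,\Pi,A\Bs B,\Delta\vdash C}
  {\Pi\vdash A & \Gamma,B,\Delta\vdash C}\qquad
\infer[\Rr{\Bs}]{\Pi\vdash A\Bs B}{A,\Pi\vdash B}
\]
\[
\infer[\Lr{\Sl}]{\Gamma,B\Sl A,\Pi,\Delta\vdash C}
  {\Pi\vdash A & \Gamma,B,\Delta\vdash C}\qquad
\infer[\Rr{\Sl}]{\Pi\vdash B\Sl A}{\Pi,A\vdash B}
\]
\[
\infer[\Lr{\otimes}]{\Gamma,A\otimes B,\Delta\vdash C}
  {\Gamma,A,B,\Delta\vdash C}\qquad
\infer[\Rr{\otimes}]{\Gamma,\Delta\vdash A\otimes B}
  {\Gamma\vdash A & \Delta\vdash B}
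\]
\[
\infer[\Lr{\U}]{\Gamma,\U,\Delta\vdash C}{\Gamma,\Delta\vdash C}\qquad
\infer[\Rr{\U}]{{}\vdash\U}{}\qquad
\infer[\Lr{\Z}]{\Gamma,\Z,\Delta\vdash C}{}
\]
\[
\infer[\Lr{\oplus}]{\Gamma,A_1\oplus A_2,\Delta\vdash C}
  {\Gamma,A_1,\Delta\vdash C & \Gamma,A_2,\Delta\vdash C}\qquad
\infer[\Rr{\oplus}]{\Pi\vdash A_1\oplus A_2}{\Pi\vdash A_i}
\]
\[
\infer[\Lr{\aconj}]{\Gamma,A_1\aconj A_2,\Delta\vdash C}
  {\Gamma,A_i,\Delta\vdash C}\qquad
\infer[\Rr{\aconj}]{\Pi\vdash A_1\aconj A_2}{\Pi\vdash A_1 & \Pi\vdash A_2}
\]
\[
\infer[\Lr{*}]{\Gamma,A^*,\Delta\vdash C}
  {(\Gamma,A^n,\Delta\vdash C)_{n\in\NN}}\qquad
\infer[\Rr{*},\ n\geqslant0,\ \mbox{no $\Pi_i$ empty}]
  {\Pi_1,\dots,\Pi_n\vdash A^*}{\Pi_1\vdash A & \dots & \Pi_n\vdash A}
\]
\[
\infer[\Lr{!}]{\Gamma,{!}^sA,\Delta\vdash C}{\Gamma,A,\Delta\vdash C}\qquad
\infer[\Rr{!},\ \mbox{all }s_i\succcurlyeq s]
  {{!}^{s_1}A_1,\dots,{!}^{s_n}A_n\vdash{!}^sB}
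  {{!}^{s_1}A_1,\dots,{!}^{s_n}A_n\vdash B}
\]
There are also weakening for $s\in\Wc$, permutation for $e\in\Ec$, and non-local
contraction for $c\in\Cc$:
\[
\infer[(\mathrm{weak})]{\Gamma,{!}^sA,\Delta\vdash C}{\Gamma,\Delta\vdash C}
\quad
\infer[(\mathrm{perm})]{\Gamma,{!}^eA,\Pi,\Delta\vdash C}
  {\Gamma,\Pi,{!}^eA,\Delta\vdash C}\quad
\infer[(\mathrm{perm})]{\Gamma,\Pi,{!}^eA,\Delta\vdash C}
  {\Gamma,{!}^eA,\Pi,\Delta\vdash C}
\]
\[
\infer[(\mathrm{ncontr})_1]{\Gamma,{!}^cA,\Pi,\Delta\vdash C}
  {\Gamma,{!}^cA,\Pi,{!}^cA,\Delta\vdash C}\qquad
\infer[(\mathrm{ncontr})_2]{\Gamma,\Pi,{!}^cA,\Delta\vdash C}
  {\Gamma,{!}^cA,\Pi,{!}^cA,\Delta\vdash C}
\]
The \emph{derivable} sequents form the least set closed under these rules.
Equivalently, they are the roots of well-founded derivation trees. For a word
$w$ whose letters are variables, $w$ also denotes the corresponding sequence of
formulae, and $\overline{w}$ denotes its $\otimes$-product, which is $\U$ if $w$
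is the empty word $\varepsilon$.

Section~\ref{sec-prel} lists the textbook facts we assume, and
Section~\ref{sec-models} introduces the models. In Section~\ref{sec-comp} we
prove:
\begin{enumerate}
\item the main theorem, for $\Cc\ne\varnothing$ (Theorem~\ref{th-main});
\item its counterpart for $\Cc=\varnothing$ (Theorem~\ref{th-nocontr}).
\end{enumerate}
Cut elimination (Section~\ref{sec-cut}) is needed only for the second item. The
proof of the main theorem consists of Lemma~\ref{lem-sound} and
Sections~\ref{sec-upper}--\ref{sec-ordinal}.

\section{Some background from computability}\label{sec-prel}

\subsection{$\Pi^1_1$-sets}

Hardness refers to many-one reductions, and sequents are identified with their
G\"odel numbers. Recall that $\CK$ is the least ordinal which is not the order
type of a computable well-ordering of a subset of $\NN$. For this and the next
two facts see \cite[\S11.8 and Chapter~16]{Rogers}.

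\begin{Folk}[Kleene's normal form]\label{folk-nf}
For every $\Pi^1_1$-set $P\subseteq\NN$ there is a computable set $Q$ of
non-empty finite sequences of natural numbers such that
\[
n\in P\iff(\forall f\colon\NN\to\NN)\,(\exists k\geqslant0)\
(n,f(0),\dots,f(k-1))\in Q .
\]
\end{Folk}

\begin{Folk}\label{folk-wo}
The set $\mathrm{WO}$ of indices of computable well-orderings is $\Pi^1_1$ but
not $\Sigma^1_1$.
\end{Folk}

\subsection{Grammars}

A \emph{(type-0) grammar} consists of a finite alphabet $V\supseteq\{a,b\}$, a
start symbol $S\in V$, and a finite set of productions $u\to v$ with
$u,v\in V^*$. We write $w_1uw_2\Rightarrow w_1vw_2$ when $u\to v$ is a
production, and $\Rightarrow^*$ for the reflexive transitive closure of
$\Rightarrow$. The grammar \emph{generates} the language
$\{w\in\{a,b\}^*\mid S\Rightarrow^*w\}$. The following is in
\cite[Chapter~9]{HU}.

\begin{Folk}[Chomsky]\label{folk-gram}
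Every computably enumerable subset of $\{a,b\}^*$ is generated by a grammar.
\end{Folk}

\subsection{Monotone operators}

The \emph{stages} of a monotone operator
$F\colon\mathcal{P}(\NN)\to\mathcal{P}(\NN)$ are $F^0=\varnothing$,
$F^{\beta+1}=F(F^\beta)$, and $F^\lambda=\bigcup_{\beta<\lambda}F^\beta$ for
limit $\lambda$. They form an increasing chain. The \emph{closure ordinal} of
$F$ is the least $\alpha$ with $F^{\alpha+1}=F^\alpha$. This stage is the least
fixed point of $F$, and also the least $X$ with $F(X)\subseteq X$. We call $F$
\emph{arithmetical} if the relation $n\in F(X)$ is defined by a formula of
arithmetic without set quantifiers.

The \emph{derivability operator} $\Dcut$ adds to a set $X$ of sequents the
conclusions of all rule applications whose premises lie in $X$. The operator
$\Dnocut$ does the same without cut. Their least fixed points are the sets of
derivable and of cut-free derivable sequents.

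\section{Closed languages and cut elimination}\label{sec-models}

\subsection{Soundness}

\begin{Def}
A \emph{model} over a possibly infinite alphabet $V$ consists of a family of
languages, called \emph{closed}, and a closed language $\sem{p}$ for each
variable $p$. We require that any intersection of closed languages be closed
(including the empty intersection $V^*$), and that $\{w\mid uwv\in Z\}$ be
closed for all closed $Z$ and all words $u,v$.
\end{Def}

Let $\cl{X}$ be the least closed language containing $X$, and let
$\cl{w}=\cl{\{w\}}$. If $Z$ is closed, then $\{w\mid Y_1wY_2\subseteq Z\}$ is
an intersection of closed languages, for arbitrary $Y_1,Y_2$. Hence $Y\Bs Z$
and $Z\Sl Y$ are closed, and
\begin{equation}\label{eq-drop}
Y_1\,X\,Y_2\subseteq Z\iff Y_1\,\cl{X}\,Y_2\subseteq Z
\qquad\text{for closed }Z.
\end{equation}
In particular, $\cl{\cl{X}\cl{Y}}=\cl{XY}$. Every formula now denotes a closed
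language:
\begin{align*}
\sem{A\Bs B}&=\sem{A}\Bs\sem{B}, & \sem{B\Sl A}&=\sem{B}\Sl\sem{A}, &
\sem{A\aconj B}&=\sem{A}\cap\sem{B},\\
\sem{A\otimes B}&=\cl{\sem{A}\sem{B}}, &
\sem{A\oplus B}&=\cl{\sem{A}\cup\sem{B}}, &
\sem{A^*}&=\cl{\textstyle\bigcup_n\sem{A}^n},\\
\sem{\U}&=\cl{\varepsilon}, & \sem{\Z}&=\cl{\varnothing}, &
\sem{{!}^sA}&=\cl{\sem{A}\cap\{\varepsilon\}}.
\end{align*}
A sequent $A_1,\dots,A_n\vdash B$ is \emph{true} if
$\sem{A_1}\cdots\sem{A_n}\subseteq\sem{B}$, the empty product being
$\{\varepsilon\}$.

\begin{Lemm}\label{lem-sound}
Derivable sequents are true in every model.
\end{Lemm}

\begin{proof}
We check that each rule preserves truth. Identity, cut and the rules for
$\Bs,\Sl,\aconj$ follow directly from the definitions of concatenation,
division and intersection. The right rules for $\U,\otimes,\oplus,{}^*$ hold
because $X\subseteq\cl{X}$. In the left rules for $\U,\Z,\otimes,\oplus,{}^*$,
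drop the outer closure from the principal formula by~\eqref{eq-drop}. Since
concatenation distributes over unions, the antecedent of the conclusion becomes
the union of the antecedents of the premises.

By~\eqref{eq-drop} again, we may read each ${!}^sA$ in an antecedent as
$\sem{A}\cap\{\varepsilon\}$. This is a subset of $\sem{A}$, which gives
$\Lr{!}$. It equals $\{\varepsilon\}$ or $\varnothing$, so it commutes with all
languages, is idempotent, and never enlarges a product. This gives permutation,
contraction and weakening. In $\Rr{!}$ the antecedent is now contained in
$\{\varepsilon\}$, and by the premise it is contained in $\sem{B}$.
\end{proof}

\subsection{Cut elimination}\label{sec-cut}

This subsection is not used for the main theorem. The argument is
Okada's~\cite{Okada}; see~\cite{DJS,SGS} for versions with fixed points.

\begin{Th}\label{th-cut}
Every derivable sequent has a cut-free derivation.
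\end{Th}

\begin{proof}
Take the formulae themselves as letters. Declare closed all intersections of
languages
\[
\{\Pi\mid\Gamma,\Pi,\Delta\vdash C\text{ is cut-free derivable}\}.
\]
Write $\Pr(C)$ for this language when $\Gamma$ and $\Delta$ are empty, and put
$\sem{p}=\Pr(p)$. This is a model. In it, $\Pi\in\cl{X}$ means that
$\Gamma,\Pi,\Delta\vdash C$ is cut-free derivable whenever all the sequents
$\Gamma,\Pi',\Delta\vdash C$ with $\Pi'\in X$ are. We change one clause of the
interpretation, setting $\sem{{!}^sA}=\cl{\sem{A}\cap K_s}$, where $K_s$
consists of all finite sequences of formulae ${!}^rB$ with $r\succcurlyeq s$.

Derivable sequents remain true. Only the second paragraph of the proof of
Lemma~\ref{lem-sound} is affected, and there we now read ${!}^sA$ as
$\sem{A}\cap K_s$. The rules $\Lr{!}$ and $\Rr{!}$ are treated as before, since
$K_{s_1}\cdots K_{s_n}\subseteq K_s$ when all $s_i\succcurlyeq s$. Next, let
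$\Theta\in K_s$. As $\Wc,\Ec,\Cc$ are upward closed, a structural rule available
for $s$ can be applied to each member of $\Theta$ in turn. So for every $\Pi$,
\[
\Theta\in\cl{\varepsilon}\ \ (s\in\Wc),\qquad
\cl{\Theta\Pi}=\cl{\Pi\Theta}\ \ (s\in\Ec),\qquad
\Theta\Pi,\,\Pi\Theta\in\cl{\Theta\Pi\Theta}\ \ (s\in\Cc).
\]
By~\eqref{eq-drop}, the structural rules therefore preserve truth.

We show by induction on $A$ that $A\in\sem{A}\subseteq\Pr(A)$. For variables use
$(\mathrm{id})$. In the other cases, the left rules give
\begin{gather*}
\U\in\cl{\varepsilon},\qquad \Z\in\cl{\varnothing},\qquad
B\otimes C\in\cl{BC},\qquad B\oplus C\in\cl{\{B,C\}},\\
B\aconj C\in\cl{B}\cap\cl{C},\qquad B^*\in\cl{\{B^n\mid n\in\NN\}},\qquad
{!}^sB\in\cl{B}\cap K_s,\\
(C\Sl B)\,\Pi\in\cl{C}\quad\text{and}\quad\Pi\,(B\Bs C)\in\cl{C}
\qquad\text{for }\Pi\in\Pr(B).
\end{gather*}
With the induction hypothesis, these yield $A\in\sem{A}$.

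For the inclusion, if $\Pi\in\sem{C\Sl B}$, then
$\Pi B\in\sem{C}\subseteq\Pr(C)$ because $B\in\sem{B}$, and $\Rr{\Sl}$ applies.
Left division is symmetric, and $\aconj$ is handled by $\Rr{\aconj}$. In the
remaining cases $\sem{A}$ is defined as $\cl{X}$ for some $X$. The induction
hypothesis and the right rule give $X\subseteq\Pr(A)$ (for the star, omit empty
factors; for $\Z$, the set $X$ is empty). This suffices, as $\Pr(A)$ is closed.

Finally, if $A_1,\dots,A_n\vdash B$ is derivable, then the word $A_1\dots A_n$
lies in $\sem{A_1}\cdots\sem{A_n}\subseteq\sem{B}\subseteq\Pr(B)$.
\end{proof}

\section{Complexity bounds}\label{sec-comp}

Here is the main theorem of~\cite{KS}.

\begin{Th}\label{th-main}
Let $\Cc\ne\varnothing$. Derivability in $\eACT$, with or without cut, is
$\Pi^1_1$-complete, and both $\Dcut$ and $\Dnocut$ have closure ordinal $\CK$.
\end{Th}

The table compares the two proofs.
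\begin{center}
\begin{tabular}{|l|l|l|}\hline
\textbf{Task} & \textbf{In~\cite{KS}} & \textbf{Here}\\\hline
source of hardness & Kozen's theorem & Lemma~\ref{lem-tree}\\\hline
correctness of & cut elimination, deduction theorem, & Lemmas~\ref{lem-sound}\\
the reduction & strong completeness & and~\ref{lem-key}\\\hline
closure ordinal & recursion along $\mathcal{O}$; upper bound quoted &
Proposition~\ref{prop-ord}\\\hline
\end{tabular}
\end{center}

\subsection{The $\Pi^1_1$ upper bound}\label{sec-upper}

A rule application is specified by finite data; for $\Lr{*}$, these are
$\Gamma,A,\Delta,C$. From the data one can compute the conclusion and list the
premises. Hence $\Dcut$ and $\Dnocut$ are arithmetical. A sequent $\sigma$ is
derivable iff $\forall X\,(\Dcut(X)\subseteq X\to\sigma\in X)$, which is a
$\Pi^1_1$ condition. The same goes for $\Dnocut$.

\subsection{The $\Pi^1_1$ lower bound}\label{sec-hard}

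Given a grammar, let $T$ be the least language over its alphabet $V$ such that:
\begin{itemize}
\item[(i)] $S\in T$;
\item[(ii)] if $w\in T$ and $w\Rightarrow w'$, then $w'\in T$;
\item[(iii)] if $wa^mb\in T$ for all $m\in\NN$, then $w\in T$.
\end{itemize}

\begin{Lemm}\label{lem-tree}
For every $\Pi^1_1$-set $P$ there is a grammar for which
$P=\{n\mid a^nb\in T\}$.
\end{Lemm}

\begin{proof}
Take $Q$ from Folklore~\ref{folk-nf}. By Folklore~\ref{folk-gram}, some grammar
generates exactly the words $a^{m_0}b\cdots a^{m_k}b$ with
$(m_0,\dots,m_k)\in Q$. Write $f[k]$ for the word
$a^{f(0)}b\cdots a^{f(k-1)}b$, and let
\[
X=\{w\in V^*\mid\forall f\ \exists k\ \ S\Rightarrow^*w\,f[k]\}.
\]
Then $n\in P$ iff $a^nb\in X$, so it is enough to prove $X=T$.

The language $X$ satisfies (i), with $k=0$. It satisfies (ii), since
$w\Rightarrow w'$ implies $wf[k]\Rightarrow w'f[k]$. For (iii), given $f$, apply
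the assumption $wa^{f(0)}b\in X$ to the function $i\mapsto f(i+1)$. Thus
$T\subseteq X$.

If $w\notin T$, then (iii) lets us choose $f(0),f(1),\dots$ in succession so
that no word $wf[k]$ is in $T$. By (i) and (ii), none of these words can be
reached from $S$. Thus $w\notin X$.
\end{proof}

Now regard the letters of $V$ as variables, and take one more variable $q$. Let
$H$ be the $\aconj$-conjunction of the following formulae, which mirror
(i)--(iii):
\[
q\Sl S,\qquad\quad
\overline{u}\Sl\overline{v}\ \ \text{for each production }u\to v,\qquad\quad
q\Sl\bigl(q\Sl(a^*\otimes b)\bigr).
\]
Fix $c\in\Cc$ and write ${!}$ for ${!}^c$.

\begin{Lemm}\label{lem-key}
For every grammar and every $w\in V^*$, these conditions are equivalent:
\begin{enumerate}
\item $w\in T$;
\item ${!}H,w\vdash q$ is derivable without cut;
\item ${!}H,w\vdash q$ is derivable.
\end{enumerate}
\end{Lemm}

\begin{proof}
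\fbox{$1\Rightarrow2$} By the minimality of $T$, it suffices to check (i)--(iii)
for the set of words satisfying condition~2. Below, a double line replaces a
conjunct of $H$ by ${!}H$, using $\Lr{\aconj}$ and $\Lr{!}$. Properties (i) and
(ii) are given by
\[
\infer={{!}H,S\vdash q}
 {\infer[\Lr{\Sl}]{q\Sl S,\ S\vdash q}{S\vdash S & q\vdash q}}
\qquad\qquad
\infer[(\mathrm{ncontr})_1]{{!}H,w_1,v,w_2\vdash q}
 {\infer={{!}H,w_1,{!}H,v,w_2\vdash q}
  {\infer[\Lr{\Sl}]{{!}H,w_1,\overline{u}\Sl\overline{v},v,w_2\vdash q}
   {v\vdash\overline{v} & {!}H,w_1,\overline{u},w_2\vdash q}}}
\]
Here $v\vdash\overline{v}$ comes from the right rules for $\otimes$ and $\U$,
and the other premise comes from ${!}H,w_1,u,w_2\vdash q$ by the left ones.
Property (iii) is given by
\[
\infer[(\mathrm{ncontr})_1]{{!}H,w\vdash q}
 {\infer={{!}H,{!}H,w\vdash q}
  {\infer[\Lr{\Sl}]{q\Sl(q\Sl(a^*\otimes b)),\ {!}H,w\vdash q}
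   {\infer[\Rr{\Sl}]{{!}H,w\vdash q\Sl(a^*\otimes b)}
     {\infer[\Lr{\otimes}]{{!}H,w,a^*\otimes b\vdash q}
      {\infer[\Lr{*}]{{!}H,w,a^*,b\vdash q}
        {({!}H,w,a^m,b\vdash q)_{m\in\NN}}}}
    & q\vdash q}}}
\]

\fbox{$2\Rightarrow3$} Trivial.

\fbox{$3\Rightarrow1$} Call a language over $V$ closed if it is closed under
$\Rightarrow$. Both requirements on a model are met, the second because
productions apply in any context. By (ii), $T$ is closed. Put $\sem{q}=T$ and
$\sem{d}=\cl{d}$ for $d\in V$; the other variables do not matter. Then
$\sem{\overline{v}}=\cl{v}$ for every word $v$, and
$a^mb\in\sem{a^*\otimes b}$ for every $m$. Each conjunct of $H$ has the form
$B\Sl A$ with $\sem{A}\subseteq\sem{B}$:
\[
\cl{S}\subseteq T\ \text{ by (i)},\qquad
\cl{v}\subseteq\cl{u}\ \text{ as }u\Rightarrow v,\qquad
T\Sl\sem{a^*\otimes b}\subseteq T\ \text{ by (iii)}.
\]
So $\varepsilon\in\sem{H}$, and hence $\varepsilon\in\sem{{!}H}$. If
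$w=d_1\dots d_n$ satisfies condition~3, then Lemma~\ref{lem-sound} gives
$w\in\sem{{!}H}\sem{d_1}\cdots\sem{d_n}\subseteq T$.
\end{proof}

By the two lemmas, every $\Pi^1_1$-set $P$ has a formula $H$ such that the map
\[
n\ \longmapsto\ (\,{!}H,a^n,b\vdash q\,)
\]
reduces $P$ both to derivability and to cut-free derivability. Both problems are
therefore $\Pi^1_1$-complete.

\begin{Rem}\label{rem-mult}
The additives can be avoided. Let $H_1,\dots,H_k$ be the conjuncts other than
$q\Sl S$, and replace ${!}H$ by the sequence
\[
q\Sl({!}H_1\otimes\dots\otimes{!}H_k\otimes S),\ {!}H_1,\ \dots,\ {!}H_k .
\]
Then (i) follows by $\Rr{\otimes}$ and $\Lr{\Sl}$. In (ii) and (iii) one copies
just the required ${!}H_i$, using $(\mathrm{ncontr})_1$ and
$(\mathrm{ncontr})_2$ respectively. In the model,
$\sem{{!}H_i}=\cl{\varepsilon}$, so the new denominator denotes $\cl{S}$ and
every member of the sequence contains $\varepsilon$. Thus hardness already
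holds for sequents built with $\Sl,\otimes,\U,{}^*,{!}^c$.
\end{Rem}

\subsection{The closure ordinal}\label{sec-ordinal}

It remains to apply the next proposition to $\Dcut$ and $\Dnocut$. Its upper
bound is due to Spector~\cite{Spector}, and the method of hierarchies along
linear orders is classical. We include the proof because one $\Sigma^1_1$
condition gives both bounds.

\begin{Prop}\label{prop-ord}
If the least fixed point $M$ of a monotone arithmetical operator $F$ is
$\Pi^1_1$-hard, then the closure ordinal of $F$ is $\CK$.
\end{Prop}

\begin{proof}
A \emph{hierarchy} along a computable strict linear order $\prec$ is a family of
sets $Z_i$, indexed by the field of $\prec$, such that
$Z_i=F\bigl(\bigcup_{j\prec i}Z_j\bigr)$ for all $i$. Such a family is coded by
one subset of $\NN$, and being a hierarchy is an arithmetical property of this
code and an index of $\prec$. We make two observations.
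\begin{itemize}
\item[(a)] If $\prec$ is a well-ordering of type $\alpha$, there is exactly one
hierarchy, and its union is $F^\alpha$. Indeed, by induction $Z_i=F^{\beta+1}$,
where $\beta$ is the position of $i$.
\item[(b)] Otherwise, the union of any hierarchy includes $M$. Indeed, take a
non-empty subset $I$ of the field with no least element, and let
$Z=\bigcap_{i\in I}Z_i$. Each $i\in I$ has some $j\prec i$ in $I$, so
$F(Z)\subseteq F(Z_j)\subseteq Z_i$. Thus $F(Z)\subseteq Z$, whence
$M\subseteq Z$.
\end{itemize}

Suppose the closure ordinal is below $\CK$, and fix a computable well-ordering
of that type. By (a), $n\in M$ iff there is a hierarchy along it whose union
contains $n$. So $M$ is $\Sigma^1_1$, and so is $\mathrm{WO}$, which reduces to
$M$.

Suppose the closure ordinal is above $\CK$, and fix $n\in M\setminus F^{\CK}$.
By (a) and (b), a computable linear order is a well-ordering iff there is a
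hierarchy along it whose union omits $n$. Again $\mathrm{WO}$ is $\Sigma^1_1$.

Both cases contradict Folklore~\ref{folk-wo}.
\end{proof}

This completes the proof of Theorem~\ref{th-main}.

\subsection{The case without contraction}

For completeness we prove the remaining result of~\cite{KS}. The ordinal weights
follow~\cite{Palka,KS}, the use of finite approximations is in the spirit
of~\cite{Palka,DasPous}, and the lower bound is Buszkowski's
reduction~\cite{Busz07}. The latter starts from the following fact; see
\cite[Chapters~4 and~8]{HU}.

\begin{Folk}\label{folk-cfg}
Consider context-free grammars with productions $N\to dN_1\dots N_k$, where
$d\in\{a,b\}$, $k\geqslant0$, and $N,N_1,\dots,N_k$ are non-terminals. The
problem whether such a grammar generates every non-empty word over $\{a,b\}$ is
$\Pi^0_1$-hard.
\end{Folk}

\begin{Th}\label{th-nocontr}
Let $\Cc=\varnothing$. Derivability in $\eACT$ is $\Pi^0_1$-complete, and the
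closure ordinals of $\Dcut$ and $\Dnocut$ are at most $\omega^\omega$.
\end{Th}

\begin{proof}
Let $\boxplus$ be the natural sum of ordinals. Give variables and constants
weight $1$, and put
\[
|A\circ B|=|A|\boxplus|B|\boxplus1\ \ \text{for binary }\circ,\qquad
|{!}^sA|=|A|\boxplus1,\qquad |A^*|=|A|\cdot\omega .
\]
The weight of a sequent is the natural sum of the weights of its formulae. All
weights are below $\omega^\omega$. If $\omega^k\leqslant|A|<\omega^{k+1}$, then
$|A^*|=\omega^{k+1}$ exceeds every finite natural sum of copies of $|A|$. So in
every rule except cut and permutation, each premise weighs less than the
conclusion. Permutations preserve weight.

Call a \emph{step} an application of a rule other than cut and permutation,
followed by finitely many permutations. Identify steps that have the same
premises and conclusion. A sequent has finitely many rearrangements, so it
concludes only finitely many steps, and these can be found effectively. By
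Theorem~\ref{th-cut}, a sequent is derivable iff it concludes a step whose
premises are derivable.

\emph{Closure ordinals.} By induction on $\beta$, a derivable sequent of weight
$\beta$ lies in $\Dnocut^{\omega\cdot(\beta+1)}$: it concludes a step whose
premises lie in $\Dnocut^{\omega\cdot\beta}$, and the step takes finitely many
further stages. Since $\omega\cdot(\beta+1)<\omega^\omega$ and
$\Dnocut^\alpha\subseteq\Dcut^\alpha$ for all $\alpha$, both operators close by
stage $\omega^\omega$.

\emph{Upper bound.} Let $U_0$ be the set of all sequents. Let $U_{n+1}$ consist
of the conclusions of steps whose first $n$ premises (all of them, if there are
fewer) lie in $U_n$. The relation $\sigma\in U_n$ is decidable, so
$U=\bigcap_nU_n$ is $\Pi^0_1$. By induction on $n$, we have
$U_{n+1}\subseteq U_n$, and $U_n$ contains all derivable sequents. Conversely,
let $\sigma\in U$. One of the finitely many steps concluding $\sigma$ witnesses
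$\sigma\in U_{n+1}$ for infinitely many $n$, so all its premises lie in $U$. By
induction on weight they are derivable, and hence so is $\sigma$.

\emph{Lower bound.} Take a grammar as in Folklore~\ref{folk-cfg}, with start
symbol $S$. By adding an unreachable non-terminal, we may assume that both $a$
and $b$ occur in its productions. Let $A_d$ be the $\aconj$-conjunction of the
formulae $N\Sl\overline{N_1\dots N_k}$ over all productions
$N\to dN_1\dots N_k$, and let $A=A_a\oplus A_b$.

If $N$ generates $d_1\dots d_n$, then $A_{d_1},\dots,A_{d_n}\vdash N$ is
derivable. This follows by induction on $n$, using $\Rr{\otimes}$ or $\Rr{\U}$,
then $\Lr{\Sl}$ and $\Lr{\aconj}$. So if $S$ generates all non-empty words, then
$\Lr{\oplus}$ and $\Lr{*}$ derive $A,A^*\vdash S$. Conversely, take the model in
which all languages over $\{a,b\}$ are closed and $\sem{N}$ is the language
generated by $N$. There $d\in\sem{A_d}$. If $A,A^*\vdash S$ is derivable, then
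by Lemma~\ref{lem-sound} every non-empty word lies in $\sem{S}$.
\end{proof}

\section{Conclusion and further questions}

All the complexity results of~\cite{KS} have been obtained from textbook facts
about computability and grammars. For the main theorem, the only information
needed about arbitrary derivations is their soundness in a language model. The
proof also shows that a fixed formula ${!}H$, with one occurrence of the
modality and one of the star, already gives a $\Pi^1_1$-complete family of
sequents.

Remark~\ref{rem-mult} removes the additives but keeps the product. We have not
examined whether the product-free encoding of grammars in~\cite{Busz82} can be
combined with rule~(iii), so as to leave only one division, the star and the
modality.

\end{document}
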